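\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\title[Coarsely planar quasi-transitive graphs]{An elementary proof that coarsely planar quasi-transitive graphs are quasi-isometric to planar Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
MacManus proved that a connected, locally finite, quasi-transitive graph which is quasi-isometric to a planar graph is quasi-isometric to a planar Cayley graph. We give a short proof from classical tools. It includes a new proof that such graphs are accessible, and it uses neither the convergence group theorem, nor Montgomery--Zippin theory, nor Gromov's polynomial growth theorem.
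\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the fundamental group of the closed orientable surface of genus two.

\begin{main}[MacManus \cite{Mac24}]
Let $X$ be a connected, locally finite, quasi-transitive graph which is quasi-isometric to a planar graph. Then $X$ is quasi-isometric to a planar Cayley graph, namely the standard Cayley graph of one of
\[
1,\quad \Z,\quad F_2,\quad \Z^2,\quad \Sigma,\quad \Z^2*\Z^2,\quad \Sigma*\Sigma,\quad \Z^2*\Sigma .
\]
\end{main}

\subsection*{The known proof}
The note \cite{Mac24} deduces the theorem from four substantial ingredients.
\begin{enumerate}
\item The main results of \cite{Mac23}: $X$ is accessible, and its one-ended pieces are quasi-isometric to Riemannian planes. This takes a long analysis of quasi-actions on planar graphs, whose current version also relies on \cite{Mac26a}.
\item For hyperbolic pieces, Montgomery--Zippin theory and the convergence group theorem of Tukia, Gabai and Casson--Jungreis.
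\item For the other pieces, Papasoglu's thin bigon theorem, Varopoulos' inequality, and Gromov's polynomial growth theorem in its form for graphs.
\item Hamann's version \cite{Ham25} of the Papasoglu--Whyte theorem \cite{PW}.
\end{enumerate}
Mackay, MacManus and Spriano \cite{MMS} have since shown that visual hyperbolic Riemannian planes of bounded geometry are quasi-isometric to $\HH^2$, using theorems of Bonk--Schramm and Tukia--V\"ais\"al\"a. This can replace (2). I know of no other proof of (1), which is still quoted in the recent paper \cite{Mac26b}.

\subsection*{What is new}
We prove the full theorem without quoting any of (1)--(4), except for one classical consequence of Varopoulos' inequality.

The main simplification concerns (1). We keep MacManus' plan: pass to highly connected pieces, prove a coarse form of Whitney's uniqueness theorem, and cone off the faces. Two observations replace the analysis of quasi-actions. First, the parity of crossings in $K_5$ forces automorphisms to preserve differences of mod $2$ winding numbers \emph{exactly} (Lemma~\ref{whitney}). Second, if a face is regarded as a linear functional on the cycle space, then only finitely many translates of faces pass near each vertex, by linear algebra. So the group genuinely acts on a cone-off, and a short computation shows that the cycle space is spanned by cycles of bounded length (Proposition~\ref{faces}).

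We then divide the one-ended pieces according to transience rather than hyperbolicity. Uniformization replaces (2), a direct argument with one harmonic map replaces (3), and two rounds of edge slides replace (4). These three steps adapt known ideas, credited where they occur. We do not recover the by-product of \cite{Mac24} that the automorphism group of a hyperbolic piece is virtually Fuchsian modulo a compact subgroup. The theorem does not need it.

\subsection*{Conventions and tools}
A \emph{cycle} is a finite edge set with all degrees even. Sums are taken mod $2$, and walks are regarded as mod $2$ chains. A \emph{cut} is a vertex set $A$ whose coboundary $\delta A$ is finite, and its \emph{size} is $|\delta A|$. It is \emph{tight} if $\delta A$ is a minimal nonempty coboundary. An edge set is a coboundary exactly when it meets every cycle evenly. Two cuts are \emph{nested} if one of them, or its complement, is contained in the other or its complement.

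Apart from textbook facts, such as Menger's theorem, the mean ergodic theorem and the basic properties of recurrence, we quote the following.
\begin{itemize}
\item[(DD)] Let $G$ act on a connected graph, not necessarily locally finite. There are $G$-invariant sets $\cE_1\subseteq\cE_2\subseteq\cdots$ of pairwise nested tight cuts, closed under complements, such that members of $\cE_n$ have size at most $n$, and every cut of size at most $n$ is, up to complement, a sum of members of $\cE_n$ \cite[II.2.20]{DD}. Each edge lies in the coboundary of only finitely many tight cuts of a given size \cite[Prop.~4.1]{TW}.
\item[(K)] In every generic drawing of $K_5$ in the plane, the total number of crossings between edges with no common end is odd \cite{vK}.
\item[(U)] A noncompact simply connected Riemann surface is conformally equivalent to $\mathbb C$ or to $\HH^2$.
\item[(V)] A connected, locally finite, quasi-transitive graph whose $n$-balls have at least $cn^3$ vertices, for some $c>0$ and all $n$, is transient (Varopoulos; see \cite[\S\S4--5]{Woe}).
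\end{itemize}
From now on $X$ is as in the theorem and $G=\operatorname{Aut}(X)$. We may assume that $X$ is infinite.

\section{Cuts and pieces}\label{cuts}

This section is standard and does not use planarity. The set $\cE_n$ has a \emph{structure tree} $T=T_n$ \cite[II.1]{DD}. This is a $G$-tree with an equivariant map $\nu$ from the vertices of the graph to $V(T)$. Its edges $a$ correspond bijectively to the complementary pairs $\{A,A^c\}$ in $\cE_n$, these being the preimages of the two components of $T-a$. For a finite edge set $C$ of the graph, let $T_C$ be the subtree spanned by $\nu(V(C))$. Thus $e\in\delta A$ if and only if $a$ lies on the path $T_e$. If the graph has finitely many orbits of edges, then so does $T$.

The first lemma is Dunwoody's counting argument \cite{Dun}, in the form used in \cite{Ham18,Mac26a}.

\begin{lemma}\label{count}
Let a group act on a connected graph with finitely many orbits of edges. Let $\cC$ be a union of finitely many orbits of cycles. Suppose that every finite edge set meeting all members of $\cC$ evenly is a coboundary. Then for some $n$ every cut is, up to complement, a sum of members of $\cE_n$.
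\end{lemma}

\begin{proof}
It suffices to bound the number of edge orbits of $T=T_n$ independently of $n$. Let $C$ be a member of $\cC$ or a single edge. Call a vertex of $T_C$ \emph{plain} if it has degree two in $T_C$ and is not in $\nu(V(C))$. At most $4|V(C)|$ edges of $T_C$ have an end that is not plain. So it suffices to show that every edge of $T$ is such an edge for some $C$.

Suppose that the edge $a$, with cut $A$, is not, and let $t$ be an end of $a$. For each $e\in\delta A$, the path $T_e$ continues through $t$ along a second edge. Let $a'\ne a$ be one edge that occurs in this way, with cut $A'$, and put $z=\delta A\cap\delta A'\neq\emptyset$. If $C\in\cC$ meets $z$, then $a$ and $a'$ are the only edges of $T_C$ at $t$. Hence $C\cap z=C\cap\delta A$, which is even. So $z$ is a coboundary. Tightness gives $\delta A=z=\delta A'$, contradicting $a\ne a'$.
\end{proof}

Now fix $n$ and let $T=T_n$ be the structure tree of $X$. For $v\in V(T)$, let $W_v$ be the set of ends of the edges $e$ with $v\in T_e$. Every edge has both ends in some $W_v$, and for each vertex $x$ the set $\{v:x\in W_v\}$ spans a subtree of bounded size. So the $W_v$ form a tree-decomposition. For an edge $a=vv'$ with cut $A$, the separator $I_a=W_v\cap W_{v'}$ consists of the ends of the edges of $\delta A$. Let $b$ bound the diameters of the sets $I_a$.

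The \emph{piece} $Y_v$ is the subgraph induced on the $b$-neighbourhood of $W_v$. A path that leaves $W_v$ through $I_a$ can return only through $I_a$, so geodesics between points of $W_v$ stay in $Y_v$. Thus $Y_v$ is connected and quasi-isometrically embedded. There are finitely many orbits of pairs $(e,v)$ with $v\in T_e$. Hence there are finitely many orbits of pieces, and the stabilizer $G_v$ acts quasi-transitively on $Y_v$.

\begin{lemma}\label{pieces}
\begin{enumerate}
\item[(a)] Every cycle of $X$ is a sum of cycles lying in pieces.
\item[(b)] If $Y_v$ is infinite, there is $\rho_0$ such that no two balls of radius $\rho_0$ centred in $Y_v$ can be separated in $X$ by $n$ or fewer edges.
\item[(c)] If every cut is, up to complement, a sum of members of $\cE_n$, then each piece has at most one end.
\item[(d)] Form $X'$ from the disjoint union of the pieces by joining, for each edge $a=vv'$ of $T$, the copies in $Y_v$ and $Y_{v'}$ of one vertex of $I_a$. Then $X'$ is quasi-isometric to $X$.
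\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $C=\sum C_v$ by assigning each $e\in C$ to a vertex of $T_e$. For each edge $a=vv'$ of $T$, the sum of the $C_u$ on one side of $a$ has as its boundary an even subset of $I_a$, the same for both sides. Choose a chain $c_a$ in $Y_v\cap Y_{v'}$ with this boundary, taking $c_a=0$ if the boundary is empty. Then $C_v+\sum_{a\ni v}c_a$ is a cycle in $Y_v$, and these cycles sum to $C$.

(b) Regard cuts as $2$-colourings. A member $A$ of $\cE_n$ is constant on $W_v$ except at ends of edges of $\delta A$. A cut of size at most $n$ is, up to complement, a sum of at most $n$ tight cuts of size at most $n$. These lie in finitely many orbits, so the cut is a sum of boundedly many members of $\cE_n$. It is therefore constant on $W_v$ outside at most $m$ vertices, for some fixed $m$. Choose $\rho_0$ so that each of the balls contains more than $m$ vertices of $W_v$.

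(c) Let $B$ be a cut of $Y_v$. It is constant on all but finitely many of the sets $I_a$ with $a\ni v$. Extend the colouring $B|_{W_v}$ to $X$ by giving all vertices beyond $I_a$ the colour of one vertex of $I_a$. The result is a cut of $X$, hence is constant on $W_v$ outside a finite set. So $B$ is finite or cofinite.

(d) The natural map $X'\to X$ is $1$-Lipschitz, and every edge lifts. The $v$ with $x\in Y_v$ span a subtree of bounded size, and $x$ is within $b$ of $I_a$ for each edge $a$ of that subtree. So the fibres have bounded diameter.
\end{proof}

\section{Automorphisms preserve winding numbers}

Take a quasi-isometry from $X$ to a plane graph, extend it by sending edges to geodesics, and replace the target by the image. This gives a surjective quasi-isometry $\varphi:X\to\Gamma$, where $\Gamma$ is a plane graph of bounded degree. Let $\psi:\Gamma\to X$ be a quasi-inverse, also sending vertices to vertices and edges to geodesics. Each use of plane topology below involves only finitely many edges, which we may treat as polygonal.

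Choose $D$ such that subgraphs of $X$ at distance more than $D$ have disjoint images. Call such subgraphs \emph{far} from each other. If a vertex $x$ is far from a cycle $C$, let $w(C,x)\in\F_2$ be the mod $2$ winding number of $\varphi(C)$ about $\varphi(x)$. It is linear in $C$, and constant as $x$ moves along a path far from $C$.

\begin{lemma}\label{whitney}
There is $k$ such that for every $\rho_0$ there is $R>D$ with the following property. Suppose that $B(x,\rho_0)$ and $B(y,\rho_0)$ cannot be separated by $k$ or fewer edges. Then for every cycle $C$ with $d(C,\{x,y\})>R$, the value
\[
\lambda_g(C)=w(gC,gx)+w(gC,gy)
\]
is independent of $g\in G$.
\end{lemma}

\begin{proof}
The constants $c_1,c_2,c_3$ below depend only on $X$, $\varphi$ and $\psi$. Put $\rho=\rho_0+c_3$ and $R=2\rho+2D$. If $d(x,y)\le2\rho+D$, a geodesic from $x$ to $y$ is far from $C$, and every $\lambda_g(C)$ is zero. So assume $d(x,y)>2\rho+D$.

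\emph{Step 1: three separated paths.} Put $U=B(x,\rho_0)$ and $U'=B(y,\rho_0)$. Each vertex of $\Gamma$ lies on the images of at most $c_1$ edges. Take $k=3\ell c_1$, with $\ell$ to be chosen. By Menger's theorem, $\Gamma$ contains $3\ell$ disjoint paths between the disjoint connected subgraphs $\varphi U$ and $\varphi U'$. Planarity orders these paths cyclically. Let $L_1,L_2,L_3$ be equally spaced among them. A path joining two of the $L_i$ and avoiding $\varphi U\cup\varphi U'$ meets all the intermediate paths on one side, so it has length at least $\ell$.

If $u\in\psi L_i$ is within $4D$ of $\psi L_j$, where $j\neq i$, then $L_i$ and $L_j$ are joined by a walk through $\varphi(u)$ of length at most $c_2$. Take $\ell>c_2$. Then this walk meets $\varphi U\cup\varphi U'$, so $d(u,U\cup U')<c_3$. We also take $c_3$ so large that the ends of each $\psi L_i$ are within $c_3$ of $U$ and $U'$.

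Choose a path $M_i$ in $\psi L_i$ from $B(x,\rho)$ to $B(y,\rho)$ which meets these balls only at its ends. The $M_i$ are pairwise more than $4D$ apart. Extend $M_i$ by two geodesics of length $\rho$ to a path $P_i$ from $x$ to $y$. For $j\ne i$, a vertex $s$ steps along one of these geodesics from $M_i$ has distance at least $s$, and also more than $4D-s$, from $M_j$. Hence
\[
d(P_i,M_j)>2D\qquad(i\ne j).
\]
Every $\lambda_g$ vanishes on any cycle that is far from one of the $P_i$.

\emph{Step 2: reduction to a triangle.} We may assume that $C$ is a closed walk, and that it comes within $D$ of some $P_i$. Fix vertices $a_i\in M_i$. A vertex of $C$ within $D$ of $P_i$ is within $D$ of $M_i$. Join each such vertex to $a_i$ inside the $D$-neighbourhood of $M_i$. Cutting $C$ at these vertices writes it as a sum of walks, each running from some $a_i$ to some $a_j$ and far from $P_h$ for $h\notin\{i,j\}$.

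For each pair $i\ne j$ that occurs, fix one such walk $\alpha_{ij}$. Modulo cycles far from some $P_h$, the cycle $C$ is a sum of walks $\alpha_{ij}$. This sum has no boundary, so it is either $0$ or $\alpha=\alpha_{12}+\alpha_{23}+\alpha_{31}$. It remains to show that $\lambda_g(\alpha)=1$ for all $g$.

\emph{Step 3: parity.} Apply $\varphi\circ g$ to the three walks $\alpha_{ij}$ and the six subpaths $xa_i$, $a_iy$ of the $P_i$. This draws $K_5$ minus the edge $xy$, and edges with no common end have disjoint images. Perturb the drawing to be generic and add the edge $xy$ arbitrarily. By (K), this edge crosses the image of $\alpha$ an odd number of times. That is, $\lambda_g(\alpha)=1$.
\end{proof}

\section{Faces as functionals}

\begin{proposition}\label{faces}
Let $Y$ be an infinite piece for some $n\geq k$.
\begin{enumerate}
\item[(a)] The cycle space of $Y$ is spanned by cycles of bounded length.
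\item[(b)] If $Y$ is one-ended, it is quasi-isometric to a bounded-degree triangulation of a noncompact simply connected surface without boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=Y_v$ and $H=G_v$, and let $\mathcal Z$ be the cycle space of $Y$. Constants may now depend on $Y$. Replace $\Gamma$ by $\varphi(Y)$, and $\psi$ by a quasi-inverse $\Gamma\to Y$ of the same kind as before.

\emph{Faces.} A \emph{face} of $\Gamma$ means a facial walk of its rotation system, either closed or two-way infinite. Each side of each edge belongs to one face. For $C\in\mathcal Z$, let $p_f(C)$ be the mod $2$ winding number of $\varphi(C)$ just beside the face $f$. An edge lies in the chain $\varphi(C)$ exactly when its two sides receive different values. Therefore
\begin{equation}\label{sum}
\psi\varphi(C)=\sum_{f:\ p_f(C)=1}\psi(f)=\sum_{f:\ p_f(C)=0}\psi(f),
\end{equation}
where the sums are locally finite. By joining each vertex $x$ to $\psi\varphi(x)$, we also find $r$ such that
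\begin{equation}\label{short}
C+\psi\varphi(C)\text{ is a finite sum of closed walks of length at most $r$, all within $r$ of $C$.}
\end{equation}

\emph{The cone-off.} Take $R$ from Lemmas~\ref{pieces}(b) and~\ref{whitney}. Say that a linear functional $p:\mathcal Z\to\F_2$ \emph{touches} $x\in Y$ if
\[
p(C)=w(C,x)\quad\text{whenever }d(C,x)>R .
\]
After enlarging $R$, each $p_f$ touches every vertex of $\psi(f)$. The cycles avoiding $B(x,R)$ have finite codimension in $\mathcal Z$, so \emph{only finitely many functionals touch $x$}.

By Lemma~\ref{whitney}, for $g\in H$ and $C\in\mathcal Z$ the value $\varepsilon(g,C)=w(gC,gx)+w(C,x)$ is the same for all $x\in Y$ with $d(C,x)>R$. It is linear in $C$, and $\varepsilon(gh,C)=\varepsilon(g,hC)+\varepsilon(h,C)$. Hence
\[
(gp)(gC)=p(C)+\varepsilon(g,C)
\]
defines an action of $H$ on the set of functionals. If $p$ touches $x$, then $gp$ touches $gx$.

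A \emph{rim} is a pair $q=(p,Q)$, where $Q$ is a component of the subgraph of $Y$ induced on the vertices touched by $p$. Form $\widehat Y$ by adding to $Y$ a vertex for each rim $(p,Q)$, joined to all vertices of $Q$. Each vertex of $Y$ has finite degree in $\widehat Y$. So $H$ acts on $\widehat Y$ with finitely many orbits of edges, and in particular with finitely many orbits of rims. Each face $f$ determines a rim $q_f=(p_f,Q_f)$ with $\psi(f)\subseteq Q_f$.

\emph{Proof of (a).} We apply Lemma~\ref{count} to $\widehat Y$. Let $\cC$ consist of the closed walks of length at most $r$ in $Y$ and the triangles through rims. Suppose that a finite edge set $z$ meets these evenly, and identify $z$ with its indicator function. For each edge $xx'$ of $\psi(f)$ we have $z(xx')=z(xq_f)+z(x'q_f)$. The sum along $\psi(f)$ telescopes to zero, also when $f$ is infinite, because $z$ is finite. By \eqref{sum} and \eqref{short}, $z$ meets every cycle of $Y$ evenly. Since each $Q$ is connected, these cycles and the triangles span the cycle space of $\widehat Y$. So $z$ is a coboundary. Lemma~\ref{count} now shows that the cuts of $\widehat Y$ are spanned by cuts of bounded size.

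For a cut $A$ of $\widehat Y$ put
\[
\beta(A)=\sum_{f:\ q_f\in A}\psi(f).
\]
An edge $e$ of $\Gamma$ contributes only if its two faces $f,f'$ satisfy $q_f\in A$ and $q_{f'}\notin A$. A vertex of $\psi(e)$ is adjacent to both these rims, so it is an end of an edge of $\delta A$. Thus $\beta$ is a linear map from cuts to $\mathcal Z$, and $|\beta(A)|\le c|\delta A|$ for a constant $c$.

Given $C\in\mathcal Z$, let $A$ consist of the rims $(p,Q)$ with $p(C)=1$ and the vertices $x\in Y$ with $d(C,x)>R$ and $w(C,x)=1$. Every edge of $\delta A$ has an end in $Y$ within $R$ of $C$, so $A$ is a cut. By \eqref{sum}, $\psi\varphi(C)=\beta(A)$, which is a sum of cycles of bounded size. With \eqref{short}, this proves (a).

\emph{Proof of (b).} There are finitely many orbits of rims, so the faces with $Q_f$ finite have bounded length. We show that every face is of this kind.

Since $Y$ is one-ended, $w(C,x)$ takes a single value $p_\infty(C)$ for all but finitely many $x\in Y$. The functional $p_\infty$ is fixed by $H$, and $p_f=p_\infty$ whenever $Q_f$ is infinite. Suppose that some $Q_f$ is infinite. Then $p_\infty$ touches a whole $H$-orbit, so $w(C,x)=p_\infty(C)$ whenever $d(C,x)$ exceeds a fixed constant. The faces with $p_f(C)\ne p_\infty(C)$ therefore have bounded length, and their images under $\psi$ lie boundedly close to $C$. By \eqref{sum} and \eqref{short}, after enlarging $r$, \emph{every cycle $C$ is a sum of closed walks of length at most $r$, all within $r$ of $C$.}

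This contradicts one-endedness, as follows. Use the metric of $Y$. Take a two-way infinite geodesic $\gamma$, which exists by quasi-transitivity, and put $o=\gamma(0)$. For large $N$, close up $\gamma[-N,N]$ to a cycle $C$ by a path avoiding $B(o,5r)$. Put $h(u)=d(u,\gamma(-N))-N$, and let $z$ be the set of edges of $\delta\{h>0\}$ lying in $B(o,3r)$. Then $C$ meets $z$ exactly once. Consider one of the short summands of $C$ that meets $z$. Each of its vertices $u$ lies in $B(o,4r)$, and hence within $r$ of some $\gamma(i)$. Since $|h(u)|\le r$ and $h(\gamma(i))=i$, we get $|i|\le2r$ and $u\in B(o,3r)$. So the summand meets $z$ as it meets $\delta\{h>0\}$, that is, evenly. This is a contradiction.

Hence all faces have bounded length. Glue a disc along each and subdivide. We obtain a noncompact surface $S$ with a bounded-degree triangulation quasi-isometric to $Y$. A cycle of $\Gamma$ bounds both the set of faces with winding number $1$ and the set with winding number $0$. One of these sets is finite, since $\Gamma$ is one-ended. So $H_1(S;\F_2)=0$. The fundamental group of a noncompact surface is free, so $S$ is simply connected.
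\end{proof}

\begin{corollary}[Accessibility]\label{acc}
For some $n\ge k$, every piece is finite or one-ended.
\end{corollary}

\begin{proof}
By Proposition~\ref{faces}(a) and Lemma~\ref{pieces}(a), with $n=k$, the cycle space of $X$ is spanned by closed walks of bounded length. These form finitely many orbits. Apply Lemma~\ref{count} to $X$, and then Lemma~\ref{pieces}(c).
\end{proof}

\section{One-ended pieces}

The division into transient and recurrent cases goes back to Mess' work on groups \cite{Mess}.

\begin{proposition}\label{transient}
Let $Y$ be a transient, connected, locally finite, quasi-transitive graph. Suppose that $Y$ is quasi-isometric to a bounded-degree triangulation $\Theta$ of a noncompact simply connected surface $S$ without boundary. Then $Y$ is quasi-isometric to $\HH^2$.
\end{proposition}

\begin{proof}
Transience and quasi-transitivity give a constant $c$ such that
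\begin{equation}\label{cap}
\sup_u a(u)^2\le c\sum_{\text{edges }uu'}\bigl(a(u)-a(u')\bigr)^2
\end{equation}
for every finitely supported real function $a$ on $Y$. Composing with a quasi-isometry transfers \eqref{cap} to $\Theta$, with another constant.

Make $S$ a Riemann surface by declaring its triangles to be unit equilateral. The \emph{cell} $\Omega_u$ of a vertex $u$ is its closed star in the barycentric subdivision. It is a compact subset of the open star of $u$ in $\Theta$, and these stars have finitely many isometry types.

Let $F$ be a smooth compactly supported function equal to $1$ on some cell, and let $a(u)$ be its mean on $\Omega_u$. For adjacent $u,u'$, the Poincar\'e inequality bounds $(a(u)-a(u'))^2$ by a fixed multiple of $\int_{\Omega_u\cup\Omega_{u'}}|\nabla F|^2$. So \eqref{cap} gives a uniform positive lower bound on $\int_S|\nabla F|^2$. In other words, the conformal capacities of the cells are bounded below. Compact subsets of $\mathbb C$ have capacity zero in this sense, so (U) identifies $S$ with $\HH^2$. Small hyperbolic discs have small capacity, so the hyperbolic diameters of the cells are bounded below.

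We claim that the hyperbolic diameters of the cells are bounded above and their hyperbolic areas are bounded below. Consider any sequence of cells. Move their central vertices to $0$ in the disc model, and pass to a subsequence with isometric stars. We get injective holomorphic maps from one open star to the unit disc, sending the centre to $0$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic map into the open disc. The limit is nonconstant, by the lower bound on diameters. Along this subsequence the diameters have a finite limit and the areas have a positive limit. This proves the claim.

The cells tile $\HH^2$, so by the claim each unit ball meets boundedly many of them. Hence a hyperbolic segment of length $s$ between two vertices gives a path of length $O(s+1)$ in $\Theta$. Conversely, adjacent vertices are at bounded hyperbolic distance, and every point is boundedly close to a vertex. So $V(\Theta)\to\HH^2$ is a quasi-isometry.
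\end{proof}

The recurrent case needs no planarity. It is usually deduced from Gromov's theorem \cite[Thm.~5.13]{Woe}, but there is a direct proof. We combine the equivariant harmonic maps of Mok and Korevaar--Schoen (see \cite{LP} for graphs), the averaging of Ozawa and Erschler--Ozawa \cite{Oz,EO}, and a trace criterion for transience as in \cite{PPS}.

\begin{lemma}\label{character}
Let $H$ act transitively on an infinite, connected, locally finite, recurrent graph $Y$. Then some finite-index subgroup $H'$ has a surjection $\chi:H'\to\Z$ that vanishes on its vertex stabilizers.
\end{lemma}

\begin{proof}
\emph{A harmonic map.} Fix a vertex $o$. Let $P$ be the lazy simple random walk operator on $\ell^2(Y)$, and put $\Delta=I-P$. By recurrence $0$ is in the spectrum of $\Delta$, and it is not an eigenvalue because $Y$ is infinite. So the spectral projection $\Pi_\eta$ of $\Delta$ for $(0,\eta]$ is nonzero. It commutes with $H$. Put $F_\eta(x)=\Pi_\eta 1_x$. Then $m_\eta=\langle\Delta\Pi_\eta1_x,1_x\rangle$ is positive and independent of $x$, and
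\[
\sum_yP(x,y)\,|F_\eta(y)-F_\eta(x)|^2=2m_\eta,\qquad
\Bigl|\sum_yP(x,y)F_\eta(y)-F_\eta(x)\Bigr|^2\le\eta\, m_\eta .
\]
Divide $F_\eta-F_\eta(o)$ by $\sqrt{2m_\eta}$ and take a subsequential limit of all inner products as $\eta\to0$. This gives a harmonic map $F$ from $Y$ to a real Hilbert space, with $F(o)=0$, mean square step $1$, and $H$-invariant distances. We may assume that $F(Y)$ spans a dense subspace. Then $H$ acts by affine isometries making $F$ equivariant. By recurrence, every nonzero orthogonal projection of $F$ is unbounded.

\emph{Averaging the covariance.} The operators
\[
K(x)=\sum_yP(x,y)\,(F(y)-F(x))\otimes(F(y)-F(x))
\]
are positive with trace $1$. They form an equivariant map from $Y$ to the Hilbert--Schmidt operators, on which $H$ acts by conjugation with its linear parts. Such equivariant maps form a Hilbert space, with the norm taken at any vertex, and $P$ acts on it as a contraction. By the mean ergodic theorem, $K_n=\frac1n\sum_{j<n}P^jK$ converges to some $\bar K=P\bar K$. A harmonic map of constant norm is constant, by strict convexity. So $\bar K$ is a single $H$-invariant positive operator, of trace at most $1$.

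We claim that its operator norm satisfies $\|\bar K\|\ge\frac12$. Otherwise choose $n$ and $s>0$ with $(2+s)\|K_n(x)\|<1$; this norm does not depend on $x$. The increment $\xi$ of $F$ over $n$ steps of the walk from $x$ is uniformly bounded, with mean zero and covariance $nK_n(x)$. For a vector $y$ of large norm, Taylor's formula gives
\[
\mathbb E|y+\xi|^{-s}-|y|^{-s}
=-\frac{sn}{2|y|^{s+2}}\Bigl(1-(2+s)\frac{\langle K_n(x)y,y\rangle}{|y|^2}\Bigr)+O(|y|^{-s-3})<0 .
\]
So for small $c>0$ the positive function $\min(|F|^{-s},c)$ is $P^n$-superharmonic and nonconstant. This contradicts the recurrence of $P^n$.

\emph{The homomorphism.} The top eigenspace $E$ of $\bar K$ therefore has dimension $1$ or $2$. Projecting to $E$ gives an isometric action of $H$ on $E$ with unbounded orbits. The stabilizer $H_o$ has finite orbits on a spanning subset of $E$, so it has finite image. Since $H$ is generated by $H_o$ and finitely many other elements, its image is an infinite, finitely generated group of isometries of a line or plane. In its orientation-preserving subgroup, either the rotation parts form an infinite group, or the translations have finite index. In both cases a finite-index subgroup maps onto an infinite finitely generated abelian group, and hence onto $\Z$. Stabilizers have finite image, so they map to $0$.
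\end{proof}

\begin{proposition}\label{recurrent}
A one-ended, recurrent, connected, locally finite, quasi-transitive graph $Y$ is quasi-isometric to $\Z^2$.
\end{proposition}

\begin{proof}
Fix a vertex $o$, and call a set $B$ of automorphisms \emph{bounded} if $Bo$ is finite. If a group $N$ is generated by a bounded set, then joining the points of $No$ at distance at most $r$, for large $r$, gives a connected graph $Y(N)$ on which $N$ acts transitively. It is recurrent, being a subgraph of a power of $Y$. A group $H$ acting quasi-transitively is boundedly generated, and $Y(H)$ is quasi-isometric to $Y$. So we may assume that some group $H$ acts transitively on $Y$. Take $\chi:H'\to\Z$ from Lemma~\ref{character}, put $N=\ker\chi$, and choose $t$ with $\chi(t)=1$.

We show that $N$ is boundedly generated, by Milnor's argument \cite{Mil}. The group $H'$ is generated by $t$ and a bounded set $B$ with $H'_o\subseteq B\subseteq N$. The sets $t^iBt^{-i}$ generate $N$. Let $N_m$ be generated by those with $0\le i\le m$. Suppose that for every $m\geq1$ there is $s_m\in t^mBt^{-m}\setminus N_{m-1}$. Then the $2^m$ points $s_m^{e_m}\cdots s_1^{e_1}o$, with $e_i\in\{0,1\}$, are distinct and lie within $O(m)$ of $o$. This contradicts (V). So $N_m=N_{m-1}$ for some $m$, and this group contains $t^iBt^{-i}$ for all $i\ge0$. The same argument handles $i\le0$.

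Put $Y_1=Y(N)$. The sets $t^iNo$ are disjoint, so the growth functions satisfy $V_Y(cn)\ge nV_{Y_1}(n)$ for some $c$. If $Y_1$ were finite, $Y$ would be quasi-isometric to $\Z$. So $Y_1$ is infinite, and we can repeat the construction for $N$ acting on $Y_1$ to get a graph $Y_2$ with $V_Y(c'n)\ge n^2V_{Y_2}(n)$. By (V), $Y_2$ is finite. Hence $Y_1$ is quasi-isometric to $\Z$.

Let $A$ be a cut separating the two ends of $Y_1$. On the subgroup of $N$ fixing both ends, $\tau(g)=|gA\setminus A|-|A\setminus gA|$ is a homomorphism, and $|\tau(g)|\to\infty$ exactly when $d(o,go)\to\infty$. Conjugation by an element swapping the ends negates $\tau$. So $N_*=\ker\tau$ is normal in $N$, has finite orbits, and $N/N_*$ is infinite cyclic or infinite dihedral. Neither of these groups has a nontrivial finite normal subgroup. Thus $N_*$ is the largest normal subgroup of $N$ with finite orbits, and so it is normal in $H'$.

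The element $t^2$ centralizes the translation subgroup of $N/N_*$, so $H'/N_*$ is virtually $\Z^2$. It acts cocompactly, with finite stabilizers, on the graph $Y/N_*$, which is quasi-isometric to $Y$. The \v Svarc--Milnor lemma finishes the proof.
\end{proof}

\section{Assembling the pieces}

A \emph{tree of planes} is a connected graph of bounded degree made of disjoint connected subgraphs, the \emph{planes}, and further edges, the \emph{bridges}, such that contracting the planes gives a tree. We require the planes to be uniformly quasi-isometric to $\R^2$ or $\HH^2$; this is the \emph{type} of a plane. The tree of planes is \emph{rich} if there is $r$ such that, for every type that occurs, each vertex is within $r$ of a plane of that type other than its own. The next lemma is a special case of the results of \cite{PW,Ham25}.

\begin{lemma}\label{glue}
Two rich trees of planes in which the same types occur are quasi-isometric.
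\end{lemma}

\begin{proof}
We bring both graphs to the same normal form. Root them at planes of the same type, each with a chosen base point. Every other plane is joined by a bridge from its \emph{base point} to a vertex of its parent, its \emph{foot}. We use the following move: slide the feet of some bridges along paths of uniformly bounded length, none of which contains a bridge that is being moved. The result is again a tree of planes, and the identity on vertices is bi-Lipschitz.

\emph{Step 1: make the feet of children of each type uniformly coarsely dense in every plane.} We choose downward paths with no bridges in common, treating the planes in order of depth. When we reach a plane $P$, at most one earlier path enters it, so at most one bridge to a child of $P$ has been used. Choose a set of vertices of $P$ that are pairwise more than $2r$ apart, and more than $r$ from the base point and the used bridge. Since $P$ is infinite and connected, we can choose this set to be a disjoint union of uniformly coarsely dense subsets, one for each type that occurs. From each chosen vertex take a geodesic of length at most $r$ to another plane of the assigned type. These geodesics leave $P$ by distinct unused bridges to children. When all paths have been chosen, slide the foot of the last bridge of each path back to the start of that path.

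\emph{Step 2: standardize the planes.} In each of $\R^2$ and $\HH^2$, fix a maximal $s$-separated set containing the origin, and make it a graph by joining points at distance at most $3s$. Map each plane to its model by a uniform quasi-isometry sending the base point to the origin, and then to a nearest point of this net. Replace the plane by a copy of the net, carrying the bridges along. This is a quasi-isometry. For one large $s$, which serves for both graphs, every vertex is now the foot of at least two children of each type that occurs, and of at most $m$ children in all, for some $m$.

\emph{Step 3: remove the surplus.} Treat the planes in order of their depth at the start of this step. When we reach a plane, each of its vertices will have received at most one new child. At each vertex keep exactly two children of each type, including the new child if there is one. At least one kept child $P'$ is not new. Slide the feet of the remaining children to distinct vertices of $P'$ within distance $m$ of its base point. No bridge is moved twice, and the bridge to $P'$ is never moved. So these slides together form an allowed move.

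Now every vertex is the foot of exactly two children of each type that occurs, each attached at its origin. This determines the graph up to isomorphism.
\end{proof}

\begin{proof}[Proof of the theorem]
Take $n$ from Corollary~\ref{acc}. By Propositions~\ref{faces}(b), \ref{transient} and~\ref{recurrent}, each infinite piece is quasi-isometric to $\R^2$ or $\HH^2$. The constants are uniform, because there are finitely many orbits of pieces.

If no piece is infinite, Lemma~\ref{pieces}(d) shows that $X$ is quasi-isometric to the locally finite, quasi-transitive tree $T$. Such a tree is quasi-isometric to $1$, $\Z$ or $F_2$.

If $G$ fixes a vertex of $T$ whose piece is infinite, then that piece is coarsely dense in $X$. So $X$ is quasi-isometric to $\Z^2$ or $\Sigma$.

Otherwise, every type that occurs is the type of at least two pieces. Each $G_v$ acts quasi-transitively on $Y_v$. So every vertex of an infinite piece is uniformly close to another piece of each type that occurs. Partition $T$ into subtrees of bounded radius, each containing exactly one vertex with an infinite piece, and merge the corresponding pieces of $X'$. This makes $X'$ a rich tree of planes. The standard Cayley graphs of $\Z^2*\Z^2$, $\Sigma*\Sigma$ and $\Z^2*\Sigma$ also become rich trees of planes when each vertex is split into a bridge. By Lemma~\ref{glue}, $X$ is quasi-isometric to one of them.

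Finally, the standard Cayley graphs of $\Z^2$ and $\Sigma$ are tilings of the plane. All eight listed Cayley graphs are countable and have planar blocks, so they are planar.
\end{proof}

\end{document}
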